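\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vP}{\varPhi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gh}{\widehat{\gamma}}
\DeclareMathOperator{\vol}{vol}
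\DeclareMathOperator{\card}{card}

\begin{document}

\title[Dynamical spectrum from a single diffraction measure]
{Dynamical spectrum from a single\\[2mm] diffraction measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal spectral type of a Delone dynamical system of finite local
complexity is known to be determined by the diffraction measures of an
infinite family of factors. The diffraction of the system itself may
miss parts of it.

We show that one diffraction measure is enough. Every Delone dynamical
system, with or without finite local complexity or ergodicity, has an
arbitrarily small, topologically conjugate deformation whose unweighted
diffraction is of maximal spectral type. Finite local complexity can be
retained if one accepts a measure-theoretic isomorphism. The latter
argument also shows that the maximal spectral type of any invertible
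probability preserving transformation is realised by an indicator
function. For patch complexity $O(L^d)$ in $\RR^d$, one mutually locally
derivable system captures the spectrum outside a countable union of
analytic hypersurfaces. Examples show that the exceptional set is needed
and that the complexity bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Two notions of spectrum are in use for aperiodic point sets. The
dynamical spectrum belongs to the translation action on the hull and is
invariant under isomorphism. The diffraction measure is what a scattering
experiment records, and it depends on pair correlations only. Dworkin's
argument \cite{Dw} places the second inside the first, and one is pure
point precisely when the other is \cite{LMS,BL}. In general, however,
diffraction can miss entire spectral components \cite{EM,BvE}.

Baake, Lenz and van Enter \cite[Thm.~15]{BLE} closed this gap for Delone
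systems of finite local complexity (FLC). They proved that the
diffraction measures of the locator sets of all patches, taken together,
determine the maximal spectral type. Lenz \cite{Le} extended this to
arbitrary compact dynamical systems, again by means of a family of
factors. In a different direction, the theorems of Alexeyev \cite{Al} and
Fr\c{a}czek \cite{Fr} realise the maximal spectral type by one bounded or
continuous function. The factor generated by such a function is not a
system of point sets, need not be conjugate to the original one, and in
general needs an infinite alphabet. Whether an indicator function
suffices for $\ZZ$-actions is recorded as an open question in
\cite[Sec.~3]{KL}.

Our aim is to replace the family of factors by one system of unweighted
Delone sets. We prove that any Delone dynamical system has a
\emph{topologically conjugate} copy, obtained by moving the points
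arbitrarily little, whose diffraction measure alone is of maximal
spectral type (Theorem~\ref{thm:main}). Neither FLC nor ergodicity is
assumed. If the system has FLC, there is also a measure-theoretically
isomorphic copy \emph{with FLC} that has this property
(Theorem~\ref{thm:flc}). The reason is that the locator set of one
suitable Borel set can replace those of all patches, and the same
argument answers the question on indicator functions in the affirmative
(Theorem~\ref{thm:indicator}). Theorem~\ref{thm:flc} further shows that
the factors in \cite[Thm.~15]{BLE} can be replaced by mutually locally
derivable (MLD) systems, which settles the question on conjugacies in
\cite[Rem.~9]{BLE}.

One cannot have continuity, FLC and the full spectrum at the same time
(Proposition~\ref{prop:ex1}). Still, in concrete examples very few local
factors tend to suffice, and \cite{BLE} asks for criteria to this effect.
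We give two. If the number of patches of radius $L$ is $O(L^d)$, as for
every linearly repetitive set in $\RR^d$, one MLD system captures the
spectrum outside a countable union of analytic hypersurfaces
(Theorem~\ref{thm:low}). It thus captures the absolutely continuous
spectrum, and for $d=1$ the entire continuous spectrum. No weaker bound on
the complexity has this consequence (Proposition~\ref{prop:ex2}). For
self-affine tilings, the positions of the tiles already suffice in the
same sense (Theorem~\ref{thm:infl}), so that the supertiles of higher
level, as used in \cite{BS}, matter only on the exceptional set.

After some preparation in Section~\ref{sec:prelim}, we explain the two
main ideas for discrete group actions in Section~\ref{sec:symb}. Delone
systems are treated in Section~\ref{sec:Delone}, and systems of low
complexity in Section~\ref{sec:low}. The Appendix contains the two
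counterexamples.

\section{Terminology and background}\label{sec:prelim}

Let $G$ be $\RR^d$ or a countable Abelian group, acting measurably and
with preservation of measure on a standard probability space $(\XX,\mu)$.
We write $T$ for the unitary representation on $L^2(\XX,\mu)$, $E$ for its
projection-valued measure on $\widehat G$, and $\sigma_F$ for the spectral
measure of $F$. Fix a finite measure $\sigma$ with the same null sets as
$E$, so that $\sigma$ represents the \emph{maximal spectral type}.
Following \cite{BLE}, a family of measures is a \emph{complete spectral
invariant} if its common null sets are those of $\sigma$. We call a single
measure \emph{complete} if it is equivalent to $\sigma$.

The spectral theorem provides a linear isometry
$W\colon L^2(\XX,\mu)\to L^2(\widehat G,\sigma;\ell^2)$ that turns $T_t$
into multiplication by the character $k\mapsto (k,t)$, which is
$e^{2\pi\ii kt}$ for $G=\RR^d$, and $E(K)$ into multiplication by $1_K$.
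In particular, $\sigma_F=\|WF(\cdot)\|^2\sigma$. We use two consequences.
\begin{itemize}
\item[(W1)] If the translates of a family of functions $F$ are total in
$L^2(\XX,\mu)$, there is no set $K$ with $\sigma(K)>0$ on which all $WF$
vanish almost everywhere. Indeed, such a set would satisfy $E(K)=0$.
\item[(W2)] If $F$ and $F'$ are supported on disjoint invariant sets, then
$WF(k)\perp WF'(k)$ for almost every $k$, because
$\langle F\,|\,E(K)F'\rangle=0$ for all $K$.
\end{itemize}
The use of an analytic parameter, as in the next lemma, goes back to
Alexeyev \cite{Al}.

\begin{lemma}\label{lem:an}
Let\/ $A(s,k)\in\ell^2$ be jointly measurable and, for\/ $\sigma$-almost
every\/ $k$, real analytic in\/ $s$ on an open interval. Then, for
Lebesgue-almost every\/ $s$, the zero set of\/ $A(s,\cdot)$ agrees with\/
$\{k\mid A(\cdot,k)\equiv0\}$ up to a\/ $\sigma$-null set.
\end{lemma}
\begin{proof}
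A non-zero analytic function has at most countably many zeros. Now apply
Fubini's theorem.
\end{proof}

A subset of $\RR^d$ or $\TT^d$ is called \emph{thin} if it is a countable
union of zero sets of non-zero trigonometric polynomials (with arbitrary
real frequencies in the case of $\RR^d$). For $d=1$, thin sets are
countable. By Fubini's theorem and induction on $d$, a thin set is null
for every product of $d$ atomless measures, hence for Lebesgue measure.

Now let $G=\RR^d$, with $(T_tF)(\vL)=F(\vL-t)$, and let $B_L$ be the closed
ball of radius $L$ around $0$. A \emph{covariant measure} is a Borel map
$\omega$ from $\XX$ to the complex measures on $\RR^d$ with
$\omega(\vL+t)=\delta_t*\omega(\vL)$ and
$\sup_{\vL}|\omega(\vL)|(B_1)<\infty$. Let $\cS$ be the space of Borel
functions with $\|\varphi\|_*:=\sup_x(1+|x|)^{d+1}|\varphi(x)|<\infty$. For
$\varphi\in\cS$, put
\[
  N_{\varphi,\omega}(\vL)\,:=\,\bigl(\varphi*\omega(\vL)\bigr)(0),
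\]
which is bounded by a constant times $\|\varphi\|_*$. The
\emph{diffraction measure} $\gh_\omega$ of $\omega$, by which we mean that
of the image system with the image of $\mu$, is characterised by
$\sigma_{N_{\varphi,\omega}}=|\widehat\varphi|^2\,\gh_\omega$ for all
$\varphi\in C_{\mathsf c}(\RR^d)$; see \cite{BL} or \cite[Prop.~12]{BLE}.
For ergodic $\mu$, it is the diffraction of almost every individual
$\omega(\vL)$. If the image system is uniquely ergodic, it is that of each
of its elements \cite{BL}. Throughout, $g(x)=e^{-\pi|x|^2}$.

\begin{lemma}\label{lem:amp}
Each covariant measure has an \emph{amplitude}
$a_\omega\colon\RR^d\to\ell^2$, depending linearly on\/ $\omega$, such that\/
$WN_{\varphi,\omega}=\widehat\varphi\,a_\omega$ for all\/ $\varphi\in\cS$. One
has\/ $\gh_\omega=\|a_\omega\|^2\sigma$, and\/
$a_{\nu*\omega}=\widehat\nu\,a_\omega$ for every measure\/ $\nu$ of finite
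support.
\end{lemma}
\begin{proof}
From $N_{\psi*\varphi,\omega}=\int\psi(t)\,T_{-t}N_{\varphi,\omega}\dd t$, we
get $WN_{\psi*\varphi,\omega}=\widehat\psi\,WN_{\varphi,\omega}$. Since
convolution is commutative,
$\widehat g\,WN_{\varphi,\omega}=\widehat\varphi\,WN_{g,\omega}$. So,
$a_\omega:=WN_{g,\omega}/\widehat g$ has the first property. The others
follow from it and from $N_{\varphi,\nu*\omega}=N_{\varphi*\nu,\omega}$.
\end{proof}

Thus, $\gh_\omega$ is complete if and only if $a_\omega(k)\ne0$ for
$\sigma$-almost every $k$.

A \emph{Delone dynamical system} is a non-empty, translation invariant set
$\XX$ of point sets in $\RR^d$, compact in the vague topology of their
Dirac combs, such that distinct points have distance at least $r>0$ and
every closed ball of radius $R$ contains a point. It comes with an
arbitrary invariant probability measure $\mu$, and its diffraction is that
of $\vL\mapsto\delta_\vL$. The \emph{transversal} is
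$\XX_0=\{\vG\in\XX\mid0\in\vG\}$. A bounded Borel function $f$ on $\XX_0$
defines the covariant measure
\[
  \omega_f(\vL)\,=\,\sum_{x\in\vL}f(\vL-x)\,\delta_x .
\]
We use the subscript $f$ in place of $\omega_f$, and the subscript $C$ when
$f=1_C$. So, $\gh_C$ is the diffraction of the \emph{locator set}
$\{x\in\vL\mid\vL-x\in C\}$.

The system has FLC if $\cD=\bigcup_{\vL\in\XX}(\vL-\vL)$ is locally finite.
Then, the number $p(\rho)$ of \emph{$\rho$-patches} $\vG\cap B_\rho$ with
$\vG\in\XX_0$ is finite. We identify a $\rho$-patch $P$ with the clopen set
$\{\vG\in\XX_0\mid\vG\cap B_\rho=P\}$. The indicator functions of the patches
of integer radius span a dense subspace of $C(\XX_0)$. A covariant map
$\vP$ between Delone systems is \emph{local} if, for some $\ell$, the set
$\vL\cap B_\ell$ determines $\vP(\vL)\cap B_1$. Two FLC systems are MLD if
they are related by a local bijection with local inverse, which is then a
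topological conjugacy; see \cite{TAO} for background.

\section{The case of symbolic dynamics}\label{sec:symb}

Let us first see how one set can do the work of all sets. We formulate the
argument so that it applies to transversals as well. Consider a Borel
equivalence relation with countable classes on a standard Borel space $Y$.
A \emph{complete section} is a Borel set that meets every class.

\begin{prop}\label{prop:select}
Let\/ $D\mapsto b_D$ be a countably additive map from the Borel sets of\/
$Y$ to\/ $L^2(\widehat G,\sigma;\ell^2)$ with the following properties.
\begin{itemize}
\item[(a)] If\/ $V$ is a complete section, there is no set of positive
measure on which all\/ $b_D$ with\/ $D\subset V$ vanish almost everywhere.
\item[(b)] If no class meets both\/ $D$ and\/ $D'$, then\/
$b_D(k)\perp b_{D'}(k)$ for almost every\/ $k$.
\end{itemize}
Then, there is a Borel set\/ $C$ with\/ $b_C(k)\ne0$ for almost every\/ $k$.
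If\/ $Y$ is a Cantor set in which all classes are dense, $C$ can be chosen
with at most one boundary point.
\end{prop}

\begin{proof}
Let $V_0$ be a Borel set that contains exactly one point of each finite
class and no other points. Put $K=\{k\mid b_{V_0}(k)=0\}$. For
$D\subset V_0$, the sum $b_{V_0}=b_D+b_{V_0\setminus D}$ is pointwise
orthogonal by (b), so $b_D$ vanishes on $K$.

On the union of the infinite classes, the marker lemma
\cite[Lemma~6.7]{KM} gives a decreasing sequence of complete sections
$M_j$ with empty intersection. Each infinite class meets
$M_j\setminus M_{j+1}$ for infinitely many $j$. For $n\ge1$, let $V_n$
consist, within each such class, of the $n$-th of these non-empty
intersections. The sets $V_0,V_1,V_2,\ldots$ are Borel and disjoint, and
$V_0\cup V_n$ is a complete section for each $n\ge1$.

Fix $n\ge1$, and take a refining sequence of finite partitions $\cP_l$ of
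$V_n$ that generates its Borel sets. The sets
\[
  K_l\,=\,\{k\in K\mid b_D(k)=0\text{ for all }D\in\cP_l\}
\]
decrease, up to null sets. On their intersection, $b_D$ vanishes for every
Borel set $D\subset V_n$, by the monotone class theorem, and hence for
every Borel set $D\subset V_0\cup V_n$. By (a), $\sigma(K_l)\to0$. Choose
one partition of $V_n$ with $\sigma(K_l)<2^{-n}$.

Enumerate the cells of the chosen partitions, for all $n\ge1$, as
$C_1,C_2,\ldots$, allowing empty cells. They are disjoint. By the
Borel--Cantelli lemma,
\[
  m_j(k)\,:=\,\card\{i\le j\mid b_{C_i}(k)\ne0\}\,\xrightarrow{\;j\to\infty\;}\,\infty
  \quad\text{for almost every }k\in K .
\]
Let $\xi_1,\xi_2,\ldots\in\{0,1\}$ be independent fair coin tosses, and put
\[
  C(\xi)\,=\bigcup_{\xi_i=1}C_i,\qquad
  z(\xi)\,=\,\sigma\bigl(\{k\in K\mid b_{C(\xi)}(k)=0\}\bigr).
\]
The function $z$ is measurable, since $b_{C(\xi)}=\sum_i\xi_i\,b_{C_i}$
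converges in norm and
$z(\xi)=\inf_{n}\int_K\exp(-n\|b_{C(\xi)}\|)\dd\sigma$.

By the Littlewood--Offord inequality of Erd\H{o}s \cite{Er}, the
proportion of the subset sums of $m$ non-zero real numbers that take a
prescribed value is at most $\beta(m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}$.
The same holds for $m$ non-zero vectors in $\ell^2$, as one sees by
applying a real-linear functional that vanishes on none of them. Now fix
all $\xi_i$ with $i>j$, and average over $\xi_1,\ldots,\xi_j$. The
inequality, used for each $k$ separately, bounds this average of $z$ by
$\int_K\beta(m_j(k))\dd\sigma(k)$. The same bound therefore holds for the
expectation of $z$. It tends to $0$ as $j\to\infty$, by dominated
convergence, so $z(\xi)=0$ almost surely. For any such $\xi$, the set
$C=V_0\cup C(\xi)$ satisfies
$\|b_C(k)\|^2=\|b_{V_0}(k)\|^2+\|b_{C(\xi)}(k)\|^2>0$ almost everywhere,
where (b) was used once more.

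In the Cantor case, $V_0$ is empty and every non-empty open set is a
complete section. We may then take for the $V_n$ disjoint non-empty clopen
sets that converge to a point, and use clopen partitions. Only that point
can lie in the boundary of $C$.
\end{proof}

\begin{theorem}\label{thm:indicator}
For every measure preserving action of a countable Abelian group on a
standard probability space, there is a Borel set\/ $C$ whose indicator
function has a spectral measure of maximal type.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:select} to the orbit relation and $b_D=W1_D$.
If $V$ is a complete section, countably many translates of $V$ cover the
space, so the translates of the $1_D$ with $D\subset V$ are total. Thus,
(a) follows from (W1), while (b) follows from (W2).
\end{proof}

In the ergodic case, $1_C-\mu(C)$ then realises the maximal spectral type
on the orthogonal complement of the constants. For a subshift over a
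finite subset of $\CC$, the spectral measure of the coordinate function is
called the fundamental diffraction in \cite{BLE}. So, every subshift has a
measurable factor over the alphabet $\{0,1\}$ with complete fundamental
diffraction.

The second idea is a dimension count, which shows when a finite window is
almost enough.

\begin{theorem}\label{thm:symb}
Let\/ $\XX$ be a\/ $\ZZ^d$-subshift over a finite alphabet with\/ $p(n)$
patterns on a cube of side\/ $n$, and let\/ $\liminf_n p(n)/n^d<\infty$.
Then, there is a thin set\/ $Z\subset\TT^d$ such that, for every invariant
measure, some conjugate subshift over a finite real alphabet has a
fundamental diffraction that is equivalent to\/ $\sigma$ on\/
$\TT^d\setminus Z$.
\end{theorem}
\begin{proof}
The locally constant functions form a module over the Laurent polynomials
in the $d$ shifts. Let $f_1,\ldots,f_m$ be independent in this module and
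depend only on the coordinates in $[-\ell,\ell]^d$. Their $mn^d$ translates
by the elements of a cube of side $n$ are linearly independent over $\CC$
and depend only on a cube of side $n+2\ell$. Hence $mn^d\le p(n+2\ell)$, and
$m\le\liminf_n p(n)/n^d$.

Take $m$ maximal. For the indicator function $f$ of any cylinder set, there
is then a relation $q_f\cdot f=\sum_i q_i\cdot f_i$ with Laurent polynomials
$q_i$ and $q_f\ne0$. Let $Z$ be the union of the zero sets of the $q_f$ on
$\TT^d$. Outside $Z$, each $Wf(k)$ is a linear combination of the $Wf_i(k)$.
By (W1), the latter do not all vanish, for almost every $k\notin Z$. Let
$P_1,\ldots,P_N$ be the cylinder sets of the patterns on $[-\ell,\ell]^d$,
and put $F_s=\sum_j s^j1_{P_j}$ for $0<s<1$. The sliding block code of $F_s$
is a conjugacy. By Lemma~\ref{lem:an}, almost every $s$ satisfies
$WF_s\ne0$ almost everywhere outside $Z$.
\end{proof}

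\section{Delone dynamical systems}\label{sec:Delone}

Let $(\XX,\RR^d,\mu)$ be a Delone dynamical system. On $\XX_0$, we use the
equivalence relation with classes $\{\vG-x\mid x\in\vG\}$. We begin with a
variant of \cite[Prop.~6]{BLE} that does not need FLC.

\begin{lemma}\label{lem:total}
Let\/ $V\subset\XX_0$ be a complete section. Let\/ $\cF$ be a family of
bounded Borel functions that vanish outside\/ $V$ and are total in\/
$L^2(V,\lambda)$ for every finite Borel measure\/ $\lambda$. Then, the
functions\/ $N_{\varphi,f}$ with\/ $\varphi\in\cS$ and\/ $f\in\cF$ are total
in\/ $L^2(\XX,\mu)$. In particular, the\/ $a_f$ have no common zero set of
positive\/ $\sigma$-measure.
\end{lemma}
\begin{proof}
Let $B$ be a ball of diameter less than $r$. The map $(\vG,x)\mapsto\vG+x$
is continuous and injective on $V\times B$, hence a Borel isomorphism onto
its image $V+B$. If $\varphi$ vanishes outside $-B$, then $N_{\varphi,f}$
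vanishes outside $V+B$, and $N_{\varphi,f}(\vG+x)=f(\vG)\varphi(-x)$ on
$V+B$. These products approximate the indicator function of any Borel
rectangle, so they are total in $L^2(V+B,\mu)$. Countably many sets $V+B$
cover $\XX$. The last claim follows from (W1) and Lemma~\ref{lem:amp}.
\end{proof}

Next, we convert weights into displacements. For $k\ne0$, almost no unit
vector is orthogonal to $k$. By Fubini's theorem, we may thus fix a unit
vector $v$ with $\sigma(v^\perp\setminus\{0\})=0$. For a bounded Borel
function $f\colon\XX_0\to\RR$ and $s\in\RR$, define
\begin{equation}\label{eq:def}
  \vP_{sf}(\vL)\,=\,\{x+s\,f(\vL-x)\,v\mid x\in\vL\}.
\end{equation}
When $\|sf\|_\infty<r/2$, distinct points have distinct images, and the sets
$\vP_{sf}(\vL)$ are Delone with uniform parameters. Deformations of this
kind were studied in \cite{BL2}.

\begin{prop}\label{prop:deform}
For almost every\/ $s$ with\/ $\|sf\|_\infty<r/2$, the zero set of the
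amplitude of\/ $\vL\mapsto\delta_{\vP_{sf}(\vL)}$ is\/
$\{k\mid a_{f^n}(k)=0\text{ for all }n\ge0\}$, up to a\/ $\sigma$-null set.
\end{prop}
\begin{proof}
Fix $M>\|f\|_\infty$, and call the covariant measure $\omega^s$. For each
$\tau>0$, Cauchy's estimate for $z\mapsto g(x+zv)$ gives
$\|\partial_v^ng\|_*\le c_\tau\,n!\,\tau^{-n}$. Taking $\tau>|s|M$, we see
that the Taylor expansion
\[
  N_{g,\omega^s}\,=\,\sum_{n\ge0}\frac{(-s)^n}{n!}\,N_{\partial_v^ng,\,f^n}
\]
converges uniformly on $\XX$. Moreover, $\widehat g\,a_{f^n}=WN_{g,f^n}$ has
$L^2$-norm $O(M^n)$. Hence $\sum_n(2M)^{-n}\|a_{f^n}(k)\|<\infty$ for almost
every $k$, and for these $k$ the series
\[
  A(s,k)\,=\,\sum_{n\ge0}\frac{(-2\pi\ii\,s\,kv)^n}{n!}\,a_{f^n}(k)
\]
is entire in $s$. Applying $W$ to the Taylor expansion shows that
$a_{\omega^s}=A(s,\cdot)$ almost everywhere, for each admissible $s$.

If $kv\ne0$, then $A(\cdot,k)\equiv0$ precisely when all $a_{f^n}(k)$ vanish.
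By the choice of $v$, only the atom $k=0$ remains. There,
$A(s,0)=a_{f^0}(0)\ne0$, because the positive function $N_{g,f^0}$ is not
orthogonal to the constants. Lemma~\ref{lem:an} completes the proof.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let\/ $(\XX,\RR^d,\mu)$ be any Delone dynamical system, and let\/
$\varepsilon>0$. Then, there is a topological conjugacy onto a Delone
dynamical system\/ $\XX'$, which moves every point by at most\/
$\varepsilon$, such that the diffraction measure of\/ $\XX'$ alone is a
complete spectral invariant for\/ $(\XX,\RR^d,\mu)$.
\end{theorem}
\begin{proof}
Take a countable family of real Lipschitz functions $\psi$ of compact
support that separates measures on $\RR^d$. Let $f_0,f_1,\ldots$ be the
finite products, including the empty one, of the functions
$\vG\mapsto\sum_{y\in\vG}\psi(y)$. By the Stone--Weierstrass theorem, they
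span a dense subspace of $C(\XX_0)$. The number of points in the support of
a given $\psi$ is uniformly bounded. After multiplying each $f_j$ by a
positive constant, we may therefore assume that $\|f_j\|_\infty\le1$ and that
\begin{equation}\label{eq:lip}
  |f_j(\vG)-f_j(\vG')|\,\le\,\Delta
\end{equation}
whenever some bijection $\vG\to\vG'$ moves all points by at most $\Delta$.

The functions $\widehat g\,a_{f_j}$ are bounded in $L^2$. So, for almost
every $k$, the series $\sum_jt^ja_{f_j}(k)$ converges for $|t|<1$, and it is
not identically zero by Lemma~\ref{lem:total}. For each such $t$, it
represents the amplitude that belongs to $\sum_jt^jf_j$. By
Lemma~\ref{lem:an}, there is a $t\in(0,\frac12)$ such that the continuous
function $f=\sum_jt^jf_j$ satisfies $a_f\ne0$ almost everywhere. Note that
$\|f\|_\infty\le2$, and that $f$ satisfies \eqref{eq:lip} with $2\Delta$ on
the right. By Proposition~\ref{prop:deform}, we can choose
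$0<s<\min\{\frac14,\frac r4,\frac\varepsilon2\}$ such that $\vP=\vP_{sf}$ has
an almost everywhere non-zero amplitude. So, $\XX'=\vP(\XX)$ has complete
diffraction.

The map $\vP$ is covariant, and it is continuous because $f$ is. As $\XX$ is
compact, it remains to prove injectivity. If $\vP(\vL)=\vP(\vL')$, matching
the points with equal images gives a bijection $x\mapsto x'$ from $\vL$ to
$\vL'$, with $\Delta:=\sup|x-x'|<\infty$. For each $x$, the bijection
$y-x\mapsto y'-x'$ from $\vL-x$ to $\vL'-x'$ moves points by at most
$2\Delta$. Consequently,
\[
  |x-x'|\,=\,s\,|f(\vL-x)-f(\vL'-x')|\,\le\,4s\Delta .
\]
Since $4s<1$, this forces $\Delta=0$ and $\vL=\vL'$.
\end{proof}

If $\XX$ is the uniquely ergodic hull of a Delone set $\vL$, the theorem
says that the ordinary diffraction of the one set $\vP(\vL)$ is complete.
In general, this set does not have FLC. To keep FLC, we use functions with
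finitely many values. Injectivity then comes from the following rigidity
property; compare \cite[Sec.~8]{BL2}.

\begin{lemma}\label{lem:rigid}
If\/ $\XX$ has FLC, there is an\/ $\varepsilon_0>0$ such that\/ $\vP_{sf}$ is
injective whenever\/ $\|sf\|_\infty\le\varepsilon_0$. If, in addition, $f$ is
constant on each\/ $\rho$-patch for some\/ $\rho$, then\/ $\vP_{sf}$ and its
inverse are local.
\end{lemma}
\begin{proof}
Choose $\varepsilon_0\le\frac14\min\{r,R\}$ such that distinct points of the
finite set $\cD\cap B_{4R}$ are more than $4\varepsilon_0$ apart. Suppose that
the images of $\vL$ and $\vL'$ agree on $B_L$, where $5R\le L\le\infty$. Each
$x\in\vL\cap B_{L-R}$ has a unique partner $x'\in\vL'$ with the same image,
and $|x-x'|\le2\varepsilon_0$. If $x,y$ are two such points with
$|x-y|\le3R$, then $x-y$ and $x'-y'$ lie in $\cD\cap B_{4R}$ and differ by at
most $4\varepsilon_0$, so they are equal.

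Any two points of $\vL\cap B_{L-2R}$ are joined by a chain in
$\vL\cap B_{L-R}$ with steps of length at most $3R$, obtained by following
the segment between them. Hence $t=x'-x$ is constant on $\vL\cap B_{L-2R}$.
Since each point of $\vL'\cap B_{L-3R}$ is the partner of a point in this
set, $\vL'$ and $\vL+t$ agree on $B_{L-3R}$.

Take $x\in\vL\cap B_R$. If $L=\infty$, then $\vL'-x'=\vL-x$. If
$L\ge\rho+5R$, these two sets have the same $\rho$-patch. In the respective
situations of the lemma, we get
$t=s\bigl(f(\vL-x)-f(\vL'-x')\bigr)v=0$. This proves injectivity and the
locality of the inverse. The locality of $\vP_{sf}$ is clear from
\eqref{eq:def}.
\end{proof}

\begin{theorem}\label{thm:flc}
Let\/ $(\XX,\RR^d,\mu)$ be a Delone dynamical system, and let\/
$\varepsilon>0$. Then, the following statements hold.
\begin{enumerate}
\item There is a Borel set\/ $C\subset\XX_0$ whose locator set has a complete
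diffraction measure\/ $\gh_C$.
\item If\/ $\XX$ has FLC, it is measure-theoretically isomorphic to an FLC
Delone system\/ $\XX'$ with complete diffraction. The isomorphism moves some
points by one fixed vector of length at most\/ $\varepsilon$ and leaves the
others in place.
\item If\/ $\XX$ has FLC and\/ $\rho\in\NN$, there is a Delone system\/
$\XX^{(\rho)}$, MLD with\/ $\XX$, whose diffraction is equivalent to\/
$\sum_P\gh_P$, where\/ $P$ runs through the\/ $\rho$-patches. These
diffraction measures, for\/ $\rho\in\NN$, form a complete spectral invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), put $b_D=WN_{g,D}=\widehat g\,a_D$ for Borel sets $D\subset\XX_0$.
This is countably additive by dominated convergence. Condition (a) of
Proposition~\ref{prop:select} follows from Lemma~\ref{lem:total}, and (b)
follows from (W2), because $N_{g,D}$ is supported on the invariant set
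$D+\RR^d$. The proposition gives a set $C$ with $a_C\ne0$ almost everywhere.

For (2), take $f=1_C$ and a small $s>0$ as in Proposition~\ref{prop:deform}.
Let $\XX'$ be the closure of $\vP_{sf}(\XX)$, with the image of $\mu$. Its
diffraction is complete. It has FLC, since its difference vectors lie in
$\cD+\{0,\pm sv\}$. By Lemma~\ref{lem:rigid}, the covariant Borel map
$\vP_{sf}$ is injective, hence an isomorphism.

For (3), let $f$ take distinct constant values on the distinct
$\rho$-patches. Then, the powers $f^n$ with $n\ge0$ span the same space as
the functions $1_P$. By Proposition~\ref{prop:deform} and
Lemma~\ref{lem:rigid}, almost every small $s$ gives an MLD system whose
amplitude vanishes precisely where all $a_P$ do. The last claim follows from
Lemma~\ref{lem:total}.
\end{proof}

\begin{remark}
If $\XX$ is strictly ergodic with FLC and $\XX_0$ is infinite, the system
$\XX'$ in (2) can be chosen uniquely ergodic, so that every one of its
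elements has complete diffraction. Indeed, $\XX_0$ is then a Cantor set with
dense classes, and we may take $C$ with at most one boundary point. The map
$\vP_{sf}$ is then continuous outside one orbit, which is a null set. For
$F\in C(\XX')$, the function $F\circ\vP_{sf}$ is bounded and almost
everywhere continuous, so its ergodic averages converge uniformly to a
constant. By continuity, so do those of $F$ on $\XX'$.
\end{remark}

\section{Systems of low complexity}\label{sec:low}

We now ask when one fixed radius $\rho$ suffices in
Theorem~\ref{thm:flc}(3). Let $\cR$ be the convolution ring of finitely
supported complex measures on $\RR^d$. It is an integral domain, as the
Fourier transforms of its elements are analytic. The covariant measures form
an $\cR$-module. We call $\omega_1,\ldots,\omega_m$ \emph{independent} if
$\sum_i\nu_i*\omega_i$, with $\nu_i\in\cR$, vanishes on all of $\XX$ only when
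all $\nu_i$ are zero. This notion does not involve $\mu$.

\begin{lemma}\label{lem:torsion}
Let\/ $\cW$ be a countable family of covariant measures such that the\/
$N_{\varphi,\omega}$ with\/ $\varphi\in\cS$ and\/ $\omega\in\cW$ are total in\/
$L^2(\XX,\mu)$. Suppose that, for each\/ $\omega\in\cW$, there is a non-zero\/
$\nu_\omega\in\cR$ such that\/ $\nu_\omega*\omega$ lies in the module generated
by\/ $\omega_1,\ldots,\omega_m$. Let\/ $Z$ be the union of the zero sets of
the\/ $\widehat{\nu_\omega}$. Then, on\/ $\RR^d\setminus Z$, the measure\/
$\sum_i\gh_{\omega_i}$ is equivalent to\/ $\sigma$, and the spectral
multiplicity is at most\/ $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:amp}, for almost every $k\notin Z$, all $a_\omega(k)$ with
$\omega\in\cW$ lie in the span of $a_{\omega_1}(k),\ldots,a_{\omega_m}(k)$. By
totality, this span contains $WF(k)$ for almost every $k\notin Z$, for each
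$F\in L^2(\XX,\mu)$. This bounds the multiplicity, and the span is almost
everywhere non-trivial by (W1).
\end{proof}

The count from Theorem~\ref{thm:symb} does not carry over directly, because
the difference vectors may generate a dense subgroup of $\RR^d$. We overcome
this by counting along a F{\o}lner set of that subgroup and averaging over
its position. The comparison of unknowns and equations on a F{\o}lner set is
in the spirit of Tamari's proof of the Ore condition \cite{Ta}.

\begin{prop}\label{prop:count}
Let\/ $\XX$ have FLC, and let\/ $P_1,\ldots,P_m$ be patches such that\/
$\omega_{P_1},\ldots,\omega_{P_m}$ are independent. Then,
\[
  m\,\le\,\kappa\,:=\,R^d\,\liminf_{L\to\infty}\frac{p(L)}{L^d}.
\]
\end{prop}
\begin{proof}
Let $\rho$ bound the radii of the $P_i$. Every point of $\RR^d$ is within
distance $R$ of any $\vL\in\XX$. By covariance, $\sum_i\nu_i*\omega_{P_i}$ thus
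vanishes on $\XX$ if and only if
\begin{equation}\label{eq:lin}
  \sum_{i=1}^m\sum_{x\in\vG}\nu_i(\{t-x\})\,1_{P_i}(\vG-x)\,=\,0
  \qquad\text{for all }\vG\in\XX_0\text{ and }t\in B_R .
\end{equation}
Fix $L,\eta>0$, and put $D=\cD\cap B_{L+R}$. This finite set generates a free
Abelian group of finite rank. A large cube $A$ in that group satisfies
$\card(A+D)\le(1+\eta)\card A$.

For $u\in\RR^d$, consider measures $\nu_i$ supported in $(u+A)\cap B_L$. Only
points $x\in D$ then contribute to \eqref{eq:lin}. So, the equation is trivial
unless $t\in u+A+D$, and it depends on $\vG$ only through its
$(L+R+\rho)$-patch. By independence, this homogeneous linear system has only
the zero solution. There are thus at least as many equations as unknowns,
\[
  m\,\card\bigl((u+A)\cap B_L\bigr)\,\le\,
  p(L+R+\rho)\,\card\bigl((u+A+D)\cap B_R\bigr).
\]
Integration over $u\in\RR^d$ gives
\[
  m\,\card(A)\vol(B_L)\,\le\,p(L+R+\rho)\,\card(A+D)\vol(B_R).
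\]
Letting $\eta\to0$, we get $m\le(R/L)^d\,p(L+R+\rho)$ for all $L>0$, and the
claim follows.
\end{proof}

\begin{theorem}\label{thm:low}
Let\/ $\XX$ be an FLC Delone system in\/ $\RR^d$ with\/ $\kappa<\infty$. Then,
there are\/ $m\le\kappa$ patches\/ $P_1,\ldots,P_m$ and a thin set\/ $Z$ such
that the following holds for every invariant probability measure.
\begin{enumerate}
\item On\/ $\RR^d\setminus Z$, the measure\/ $\gh_{P_1}+\dots+\gh_{P_m}$ is
equivalent to\/ $\sigma$, and the spectral multiplicity is at most\/ $m$.
\item There is one Delone system, MLD with\/ $\XX$, whose diffraction measure
is equivalent to\/ $\sigma$ on\/ $\RR^d\setminus Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Among the $\omega_P$ for patches of integer radius, choose a maximal
independent family. It has $m\le\kappa$ members by
Proposition~\ref{prop:count}. By maximality and Lemma~\ref{lem:total}, the
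family $\cW$ of all these $\omega_P$ satisfies the assumptions of
Lemma~\ref{lem:torsion}, which gives (1). For (2), use
Theorem~\ref{thm:flc}(3) with $\rho$ at least as large as the radii of the
$P_i$. Each $P_i$ is then a disjoint union of $\rho$-patches, so
$\gh_{P_i}\ll\sum_P\gh_P\ll\sigma$.
\end{proof}

A Delone set is linearly repetitive if, for some $c$ and all $L\ge1$, each of
its $L$-patches occurs in every ball of radius $cL$; see \cite{LP}. Counting
the points in one such ball gives $p(L)=O(L^d)$. Since thin sets are Lebesgue
null, and countable for $d=1$, we obtain the following.

\begin{coro}
Every linearly repetitive Delone set in\/ $\RR^d$ is MLD with a Delone set
whose diffraction measure\/ $\gh$ satisfies\/
$\gh_{\mathsf{ac}}\sim\sigma_{\mathsf{ac}}$. In particular, the dynamical
spectrum is singular if and only if\/ $\gh$ is. For\/ $d=1$, one also has\/
$\gh_{\mathsf{sc}}\sim\sigma_{\mathsf{sc}}$. \qed
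\end{coro}

\begin{remark}
For minimal one-dimensional subshifts of linear complexity, finite spectral
multiplicity already follows from Ferenczi's bound on the rank \cite{Fe}.
Finite multiplicity by itself does not imply that a fixed window suffices,
since the window needed at $k$ might be unbounded as a function of $k$. It is
the relations over $\cR$ that exclude this outside $Z$.
\end{remark}

For inflation tilings, the generating measures can be named explicitly. Let
$\XX$ be the hull of a self-affine tiling of $\RR^d$ (primitive, repetitive
and of finite local complexity) without non-zero periods. It has labelled
prototiles $\tau_1,\ldots,\tau_m$, an expansive linear map $Q$, and finite
digit sets $D_{ij}$ with $Q\tau_j=\bigcup_i(\tau_i+D_{ij})$. We use two known
facts. The inflation map $\varTheta\colon\XX\to\XX$, which satisfies
$\varTheta(\cT+t)=\varTheta\cT+Qt$, is a bijection \cite{So}, and
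$\vol(\partial\tau_i)=0$ for all $i$ \cite{Pr}. Let $\omega_i(\cT)$ be the Dirac
comb of the points $x$ with $\tau_i+x\in\cT$.

\begin{theorem}\label{thm:infl}
In this situation, there is a thin set\/ $Z$ such that\/
$\sum_i\gh_{\omega_i}$ is equivalent to\/ $\sigma$ on\/ $\RR^d\setminus Z$. For
Lebesgue-almost every\/ $w\in\RR^m$, the same is true of the diffraction
measure of the weighted comb\/ $\sum_iw_i\,\omega_i$.
\end{theorem}
\begin{proof}
The positions of the supertiles of level $n$ define the covariant measures
$\omega_i^{(n)}(\cT)=Q^n_*\,\omega_i(\varTheta^{-n}\cT)$. Let $M_n$ be the
$\cR$-module generated by $\omega^{(n)}_1,\ldots,\omega^{(n)}_m$. The inflation
rule gives $\omega_i^{(n)}=\sum_j\delta_{Q^nD_{ij}}*\omega_j^{(n+1)}$, so
$M_0\subset M_n$. Since $\varTheta$ is bijective, $\sum_i\nu_i*\omega_i$ vanishes
on $\XX$ if and only if $\sum_i(Q^n_*\nu_i)*\omega_i^{(n)}$ does. As $Q^n_*$ is an
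automorphism of $\cR$, the modules $M_0$ and $M_n$ have the same finite rank.
Hence, each element of $M_n$ is mapped into $M_0$ by a non-zero element of
$\cR$.

To apply Lemma~\ref{lem:torsion} to the family of all $\omega_i^{(n)}$, we
recall why totality holds; compare \cite{BS} for $d=1$. The bounded Borel
functions $F$ that depend only on the tiles meeting some ball $B_\rho$ are
dense in $L^2(\XX,\mu)$. If $B_\rho$ lies in the interior of a supertile
$Q^n\tau_i+x$ of $\cT$, then $F(\cT)$ is a function $\varphi_i(-x)$ of $i$ and
$x$ alone. Extend $\varphi_i$ by zero. Then,
$\sum_iN_{\varphi_i,\omega_i^{(n)}}$ equals $F$ on this event and vanishes
elsewhere. The mean density of $\omega_i^{(n)}$ is at most $1/\vol(Q^n\tau_i)$,
so the complementary event has measure at most
\[
  \sum_i\frac{\vol(Q^n\partial\tau_i+B_\rho)}{\vol(Q^n\tau_i)}
  \,=\,\sum_i\frac{\vol(\partial\tau_i+Q^{-n}B_\rho)}{\vol(\tau_i)}
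  \,\xrightarrow{\;n\to\infty\;}\,0 .
\]
This proves totality, and thus the first claim. For almost every $k\notin Z$,
the vectors $w$ with $\sum_iw_i\,a_{\omega_i}(k)=0$ form a proper subspace of
$\RR^m$. The second claim now follows from Fubini's theorem.
\end{proof}

\begin{remark}
When the determinant of the Fourier matrix $(\widehat{\delta_{D_{ij}}})$ is not
identically zero, one can pass from tiles to supertiles by Cramer's rule. The
rank argument needs no such assumption. Consequently, any criterion that
excludes absolutely continuous diffraction for all weighted combs
$\sum_iw_i\omega_i$, such as those in \cite{BGM}, proves that the dynamical
spectrum is singular.
\end{remark}

\section{Appendix: Two examples that mark the limits}

Both examples start from a strictly ergodic subshift $(\YY,S)$, where
$(Sy)_n=y_{n+1}$. Choose an injective map $c$ from the alphabet to
$(0,\frac12)$, and put
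\[
  \vL_y\,=\,\ZZ\cup\{n+c(y_n)\mid n\in\ZZ\}.
\]
Short and long gaps alternate, so $y$ can be read off locally, and
$\vL_{Sy}=\vL_y-1$. The translates of these sets form a strictly ergodic FLC
system $\XX(\YY)$, which is the suspension of $\YY$ with roof $1$. If $p_\YY$
denotes the word complexity, its patch count satisfies
$p(L)\le2p_\YY(\lfloor2L\rfloor+3)$.

The first example shows that FLC must be given up in Theorem~\ref{thm:main},
that continuity must be given up in Theorem~\ref{thm:flc}(2), and that $Z$
cannot be omitted from Theorem~\ref{thm:low}. A related phenomenon for sliding
block factors is due to Herning \cite{He}; see \cite[Rem.~4]{BLE}. Here, we
also have to exclude factor maps that are not local, for which we use ideas
from \cite{CS,KS}.

\begin{prop}\label{prop:ex1}
Let\/ $\YY$ be the subshift of the primitive substitution\/
$\theta\colon a\mapsto abba$, $b\mapsto aaaa$. All numbers\/
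$k_n=\frac12\,4^{-n}$ are eigenvalues of the linearly repetitive system\/
$\XX=\XX(\YY)$. However, every FLC Delone system that is a topological factor
of\/ $\XX$ satisfies\/ $\gh(\{k_n\})=0$ for all large\/ $n$. In particular, no
finite family of such factors yields a complete spectral invariant.
\end{prop}
\begin{proof}
The map $\theta$ is injective on $\YY$, and in $\theta(y)$ the word $bb$ starts
only at positions $\equiv1\bmod4$. By induction, the sets $S^j\theta^n(\YY)$
with $0\le j<4^n$ form a clopen partition of $\YY$. Hence, all elements of
$4^{-n}\ZZ$ are eigenvalues of $\XX$, for each $n$. Both $\theta(a)$ and
$\theta(b)$ begin and end with $a$. So, the diameter of $\theta^n(\YY)$ tends to
$0$, and the coordinates of $\theta^n(y')$ in $[-4^{n-1},4^n+4^{n-1})$ depend
only on $y'_0$.

Let $\vP$ be a factor map onto an FLC Delone system. By continuity and uniform
discreteness, a point of $\vP(\vL_y)$ can be followed continuously on a clopen
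neighbourhood of $y$. By compactness, there is thus a continuous
$u\colon\YY\to\RR$ with $u(y)\in\vP(\vL_y)$ for all $y$. Since
$u(Sy)+1-u(y)$ is a difference vector of $\vP(\vL_y)$, FLC implies that
$u\circ S-u$ is locally constant. For large $n$ and $y=\theta^n(y')$, the
telescoping sum $u(S^{4^n}y)-u(y)$ therefore depends only on $y'_0$. Call it
$\alpha_n$ for $y'_0=a$ and $\beta_n$ for $y'_0=b$. Then,
\[
  \alpha_{n+1}=2\alpha_n+2\beta_n,\qquad\beta_{n+1}=4\alpha_n .
\]
Both sequences tend to $0$, because $y$ and $S^{4^n}y$ lie in $\theta^n(\YY)$.
The recursion has eigenvalues $4$ and $-2$, so $\alpha_n=\beta_n=0$ for large
$n$. As $S^{4^n}$ is minimal on $\theta^n(\YY)$, the function $u$ is constant
there. Since $u\circ S-u$ is locally constant, so is $u$ on all of $\YY$. Each
patch of $\vP(\vL_y)-u(y)$ is locally constant in $y$ by FLC, and hence so is
the finite set $\vP(\vL_y)\cap[0,1)$.

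For large $n$ and $y=\theta^n(y')$, the sum of $e^{-2\pi\ii k_nx}$ over
$x\in\vP(\vL_y)\cap[0,4^n)$ now depends only on $y'_0$. Call its values $A$ and
$B$. Since $e^{-2\pi\ii k_n4^n}=-1$, the corresponding sum over a block of level
$n+1$ is $A-B+B-A=0$ or $A-A+A-A=0$. So, the sums over $\vP(\vL)\cap[0,L)$ are
bounded, uniformly in $L$ and $\vL\in\XX$. For $\omega(\vL)=\delta_{\vP(\vL)}$
and $\varphi\in C_{\mathsf c}(\RR)$, the integrals
$\int_0^Le^{-2\pi\ii k_nt}\,T_tN_{\varphi,\omega}\dd t$ are then uniformly
bounded as well. The mean ergodic theorem gives
$E(\{k_n\})N_{\varphi,\omega}=0$, which means $\gh(\{k_n\})=0$.
\end{proof}

The second example shows that the growth rate $L^d$ in Theorem~\ref{thm:low} is
the exact threshold. It uses Morse cocycles in the sense of \cite{Ke}.

\begin{prop}\label{prop:ex2}
Let\/ $q$ be any function with\/ $q(L)/L^d\to\infty$. There is a strictly
ergodic FLC Delone system in\/ $\RR^d$ with\/ $p(L)\le q(L)$ for all large\/ $L$
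such that no image of it under a local map has a diffraction measure that is
equivalent to\/ $\sigma$ outside a thin set.
\end{prop}
\begin{proof}
\emph{A skew product.} Let $\ZZ_2$ be the $2$-adic integers, with binary digits
$u_i$. Split the squares $4,9,16,\ldots$ into disjoint infinite sets
$I_1,I_2,\ldots$. For $u\in\ZZ_2\setminus\ZZ$, the digits of $u$ and $u+1$
differ in finitely many places. So, we can define
\[
  \varPsi(u,w)=(u+1,w'),\qquad w'_j=w_j\prod_{i\in I_j}(-1)^{(u+1)_i-u_i},
\]
on $\varOmega=(\ZZ_2\setminus\ZZ)\times\{\pm1\}^\NN$. This map preserves the Haar
measure $\lambda$. Under $UF=F\circ\varPsi$, the space $L^2(\lambda)$ splits into
the invariant subspaces $H_J=L^2(\ZZ_2)\prod_{j\in J}w_j$, with $J\subset\NN$
finite.

Let $i\to\infty$ within $I_j$. Adding $2^i$ flips digit $i$, and the probability
that the carry reaches the next square tends to $0$. Also, translation by $2^i$
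tends strongly to the identity on $L^2(\ZZ_2)$. Hence, $U^{2^i}$ tends strongly
to $-1$ on $H_J$ if $j\in J$, and to $+1$ otherwise. Along a subsequence,
$e^{2\pi\ii2^ik}$ then converges to these values almost everywhere for the
respective spectral types. So, the spectral types of the $H_J$ are mutually
singular. Next, adding $2^{i-1}$ flips digit $i$ precisely when $u_{i-1}=1$. For
$j\in J$, the operator $U^{2^{i-1}}$ on $H_J$ is thus asymptotic to
multiplication by $(-1)^{u_{i-1}}$, which tends weakly to $0$. Consequently,
$H_J$ contains no eigenfunction when $J\ne\varnothing$, and $\varPsi$ is ergodic.

\emph{The subshift.} Fix integers $1\le l_1<l_2<\cdots$. Put $\pi(u,w)=w_j$ if
$u$ has $2$-adic valuation $l_j$, and $\pi(u,w)=0$ if the valuation is none of
the $l_j$. Let $\YY$ be the support of the image of $\lambda$ under the coding
$y_n=\pi(\varPsi^n(u,w))$.

Any limit of empirical measures along $\varPsi$-orbit segments of growing length
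projects to the Haar measure of $\ZZ_2$. It thus gives no mass to
$\{u\in\ZZ\}$, outside of which $\varPsi$ and the coding are continuous, and it
is $\varPsi$-invariant. Its average over the translations by $\{\pm1\}^\NN$ is the
ergodic measure $\lambda$, so it equals $\lambda$ by extremality. (This is
Furstenberg's argument \cite{Fu}.) Word frequencies therefore exist uniformly,
and $\YY$, being the support of its unique invariant measure, is strictly
ergodic.

Let $n\le2^e<2n$ and $j(e)=\card\{j\mid l_j<e\}$. Among $u,\ldots,u+n-1$, there
is at most one multiple of $2^e$. The word $y_0\ldots y_{n-1}$ is determined by
$u\bmod2^e$, by the letter at that multiple, and by two signs for each
$j\le j(e)$, namely $w_j$ and the sign contributed by the digits $i\ge e$ when
the multiple is reached. Hence $p_\YY(n)\le6n\,4^{j(e)}$. If the $l_j$ grow fast
enough, $\XX(\YY)$ has at most $q(L)^{1/d}$ patches of radius $L$, for all large
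$L$.

\emph{The missing spectrum.} Given $\ell$, fix $i<j$ with $2^{l_i}>2\ell$. If
$u+n$ and $u+n'$ have valuations $l_i$ and $l_j$, then $|n-n'|\ge2^{l_i}$. So, for
each fixed $u$, a function of $y_{-\ell},\ldots,y_\ell$ depends on at most one of
$w_i$ and $w_j$. It is thus orthogonal to $H_{\{i,j\}}$. By mutual singularity,
the projection onto $H_{\{i,j\}}$ is the spectral projection of $U$ for a Borel
set $K_0\subset\TT$. On the other hand, the function $y_0\,y_{2^{l_i}}$ equals
$w_iw_j$ times a sign depending on $u$ whenever $u$ has valuation $l_j$. Its
projection onto $H_{\{i,j\}}$ is therefore non-zero. This projection lies in the
invariant subspace $L^2(\YY)$ and has an atomless spectral measure carried by
$K_0$.

On $L^2(\XX(\YY))=L^2(\YY)\otimes L^2[0,1)$, the time-one map acts as
$U\otimes1$. Let $K$ be the preimage of $K_0$ in $\RR$. Then, $E(K)$ annihilates
all functions that depend only on $\vL\cap[-\ell+2,\ell-2]$, while $K$ carries a
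non-zero atomless spectral measure $\varrho$.

Finally, let $\XX$ consist of the sets $\vL_1\times\dots\times\vL_d$ with
$\vL_i\in\XX(\YY)$. It is strictly ergodic under $\RR^d$, has FLC, and satisfies
$p(L)\le q(L)$ for large $L$. Let $\vP$ be a local map on $\XX$ and
$\omega(\vL)=\delta_{\vP(\vL)}$. For suitable $\ell$, all $N_{\varphi,\omega}$ with
$\varphi$ supported in $B_1$ depend only on the sets
$\vL_i\cap[-\ell+2,\ell-2]$, so they are annihilated by $E(K^d)$. The transforms
$\widehat\varphi$ have no common zero, whence $\gh_\omega(K^d)=0$. But
$\varrho^{\otimes d}$ is a non-zero spectral measure of $\XX$ that is carried by
$K^d$ and vanishes on thin sets. So, $\sigma(K^d\setminus Z)>0$ for every thin
set $Z$.
\end{proof}

\end{document}
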